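\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\calW{\mathcal{W}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
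\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On sets with pairwise unipotent quotients\\ in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group of Lie type over $\F_q$, and $U$ be a maximal unipotent subgroup of $G$.
Let $S$ be a subset of $G$ such that $a^{-1}b$ is unipotent for all $a,b$ in $S$.
We prove that $|S|\leq |U|$ for the linear, symplectic and orthogonal groups over every finite field,
for the unitary groups when $q\geq 3$, and in all types when $q$ is at least twice the Coxeter number.
Thus, the action of these groups on $G/U$ has the Erd\H{o}s--Ko--Rado property.
In large characteristic, equality holds only for the cosets of the conjugates of $U$.
This extends a theorem of Bardestani and Mallahi-Karai on $2\times2$ matrices.
\end{abstract}

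\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\K$ is an algebraic closure of $\F_q$.
We fix a connected reductive group $\bG$ defined over $\F_q$, with Frobenius map $F$, and we put $G:=\bG^F$.
We write $N$ for the number of positive roots of $\bG$, and $h$ for the greatest Coxeter number of its simple factors.
The unipotent elements of $G$ are those whose order is a power of $p$, and a Sylow $p$-subgroup $U$ of $G$ has order $q^N$.
The Steinberg character $\St$ of $G$ takes the value $q^N$ at $1$ and vanishes at the other unipotent elements.
The indicator function of a set $C$ is written $\one_C$.

\vskip 3mm
A subset $S$ of $G$ is called \emph{intersecting} when $a^{-1}b$ is unipotent for all $a,b$ in $S$.
Equivalently, any two elements of $S$ agree at some point of $G/U$.
The cosets of the Sylow $p$-subgroups are intersecting, and the Erd\H{o}s--Ko--Rado problem for $G/U$ asks whether a larger intersecting set exists.
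Sylow's theorem does not answer it: the matrices $I_3$, $I_3+E_{1,2}$, $I_3+E_{2,3}$ and $I_3+E_{3,1}$ form an intersecting set, and yet they generate $\SL_3(\F_p)$.
The closest earlier result that we know of is the following one \cite{BM}.

\begin{theo}[Bardestani, Mallahi-Karai]
Let $G$ be $\GL_2(q)$ or $\SL_2(q)$. An intersecting subset of $G$ has at most $q$ elements, and it has exactly $q$ elements only if it is a coset of a Sylow $p$-subgroup.
\end{theo}

Our main result gives the sharp bound for the classical groups, with no relation between the rank and the size of the field.

\begin{theo}\label{classical}
Let $G$ be one of the groups $\GL_n(q)$, $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$, $\SO^{\pm}_{2n}(q)$ with $q$ arbitrary, or $\GU_n(q)$ with $q\geq3$.
Then every intersecting subset of $G$ has at most $q^N$ elements.
\end{theo}

Here $\SO$ always refers to the connected algebraic group. For the other types, we have:

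\begin{theo}\label{large}
Assume that $q\geq 2h$, or that $\bG$ is semisimple and simply connected and $q>h$.
Then every intersecting subset of $G$ has at most $q^N$ elements.
\end{theo}

A homomorphism whose kernel has order prime to $p$ maps an intersecting set injectively onto an intersecting set.
Hence, Theorem \ref{classical} also applies to the special linear, special unitary and spin groups, and we obtain:

\begin{cor}
Let $\bG$ be simple and simply connected. Then the greatest size of an intersecting subset of $G$ is $|U|$, except possibly for the groups $\SU_n(2)$ and for the finitely many groups of exceptional type (including ${}^3D_4$) with $q\leq h$.
\end{cor}

Finally, we describe the extremal and nearly extremal sets in large characteristic.

\begin{theo}\label{equality}
For every integer $\ell$, there is an integer $p_0$ with the following property.
If $\bG$ is semisimple of rank $\ell$ and $p\geq p_0$, then every intersecting subset of $G$ with at least $q^N/2$ elements is included in a coset of a Sylow $p$-subgroup.
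\end{theo}

We do not settle the cases excluded in the corollary, nor the case of equality in small characteristic, and we do not consider the Suzuki and Ree groups.

The linear counterpart of our problem is classical. Gerstenhaber \cite{Ger} bounded the dimension of a linear space of nilpotent matrices, and Draisma, Kraft and Kuttler \cite{DKK} determined the largest nilpotent subspaces of a reductive Lie algebra.
Their theorem is the main ingredient of Theorem \ref{equality}.
On the combinatorial side, characters have been used to bound intersecting sets for the natural actions of linear groups by Meagher and Razafimahatratra \cite{MR} and by Ernst and Schmidt \cite{ES}.
Recently, Lindzey \cite{Lin} has studied the weaker condition that $a^{-1}b$ have order divisible by $p$ for $a\neq b$, together with its links to Sylow theory, and he has proved the bound $2^{n-1}$ in the symmetric group $S_n$ for $p=2$.

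Like those three papers, we use a spectral argument, here in the form of Delsarte's linear programming bound \cite{Del}.
The problem is to find a suitable positive combination of characters.
This is easy when every maximal torus has a regular character, and also for $\GL_n(q)$.
For the other classical groups, with $q$ fixed and $n$ large, there are too few eigenvalues to separate the cycles of an element of the Weyl group.
We then group the cycles into blocks that share their eigenvalues, with weights chosen so that all the signs come out right.

Section \ref{key} turns the problem into one about functions on the Weyl group.
Theorem \ref{large} is proved in Section \ref{largesection}, Theorem \ref{classical} in Section \ref{classicalsection}, and Theorem \ref{equality} in Section \ref{equalitysection}.
Here is the form of Delsarte's bound that we need, with its short proof.

\begin{lemma}\label{delsarte}
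Assume that some linear combination $\Theta$ of irreducible characters of $G$, with non-negative real coefficients, satisfies $\Theta(u)=\St(u)-1$ for every unipotent $u\in G$.
Then every intersecting subset $S$ of $G$ satisfies $|S|\leq q^N$.
\end{lemma}

\begin{proof}
Let $\rho$ be a unitary representation with character $\chi$, and put $M:=\sum_{a\in S}\rho(a)$.
Then $\sum_{a,b\in S}\chi(a^{-1}b)=\tr(M^*M)\geq0$. Therefore
$$0\leq\sum_{a,b\in S}\Theta(a^{-1}b)=q^N|S|-|S|^2. \qedhere$$
\end{proof}

\section{The key lemma}\label{key}

Let $\bG^*$ be the dual group of $\bG$, and $\bT^*$ be a maximally split maximal torus of $\bG^*$.
Denote by $Y$ its lattice of cocharacters, by $\Phi$ its root system and by $W$ its Weyl group.
We put $V:=Y\otimes\R$ and identify $\bT^*$ with $Y\otimes\K^\times$.
The Frobenius map acts on $Y$ as $q\varphi$, where $\varphi$ has finite order and permutes the roots.
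We work on the coset $\calW:=W\varphi$.

Each $w\in\calW$ determines a class of $F$-stable maximal tori of $\bG$.
Their $\F_q$-rank is the dimension $r(w)$ of the fixed space of $w$ in $V$. We put
$$\eps(w):=(-1)^{r(\varphi)-r(w)}.$$
If $s\in\bT^*$ satisfies $w(s)^q=s$, then $(w,s)$ defines a Deligne--Lusztig virtual character $R_w(s)$ of $G$.
Its restriction to the unipotent elements is the Green function $Q_w$, which does not depend on $s$.
We have
\begin{equation}\label{uniform}
1_G=\frac1{|W|}\sum_{w\in\calW}R_w(1)\quad\text{and}\quad
\St=\frac1{|W|}\sum_{w\in\calW}\eps(w)\,R_w(1).
\end{equation}
See \cite{DL,DM} for these facts.

\begin{Def}
A function $f:\calW\to\R$ is \emph{effective} when $\sum_{w}\eps(w)f(w)\,Q_w$ is the restriction to the unipotent elements of a non-negative linear combination of irreducible characters of $G$.
\end{Def}

The effective functions form a convex cone. By \eqref{uniform} and Lemma \ref{delsarte},
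\begin{center}
\emph{the bound $|S|\leq q^N$ holds as soon as $1-\eps$ is effective.}
\end{center}

\begin{Def}
Let $s\in\bT^*$, $v\in V$ and $w_0\in\calW$ be such that $w_0(s)^q=s$ and $w_0(v)=v$. Put
$$\Psi:=\{\alpha\in\Phi:\ \alpha(s)=1\ \text{and}\ \alpha(v)=0\},$$
and denote by $W(\Psi)$ the Weyl group of $\Psi$.
The set $C:=W(\Psi)\,w_0$ is called an \emph{admissible coset}, with root system $\Psi$.
An element $w$ is \emph{isolated} when $\{w\}$ is an admissible coset.
\end{Def}

Let $\Delta$ be a $w_0$-stable union of irreducible components of $\Psi$.
For $w\in C$, denote by $r_\Delta(w)$ the dimension of the fixed space of $w$ in the span of the coroots of $\Delta$, and put
$$\eps_\Delta(w):=(-1)^{\max_C r_\Delta\,-\,r_\Delta(w)}.$$

\begin{lemma}\label{keylemma}
With this notation, $\eps_\Delta\,\one_C$ is effective.
In particular, $\one_C$ is effective, and so is every non-negative function that is supported on isolated elements.
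\end{lemma}

We shall use Lusztig's Jordan decomposition \cite[Theorem 4.23]{Lus}, in the following form.
Let $\bL$ be a connected reductive group over $\F_q$ with connected center, $s$ be a rational semisimple element of $\bL^*$, and $\bH$ be its centralizer, which is connected.
For every unipotent character $\psi$ of $\bH^F$, there is an irreducible character $\chi$ of $\bL^F$ such that
$$\langle\chi,R^{\bL}_w(s)\rangle=\eps_{\bL}\eps_{\bH}\,\langle\psi,R^{\bH}_w(1)\rangle$$
for all the types $w$ of maximal tori of $\bH$. Here $\eps_{\bL}$ and $\eps_{\bH}$ denote $-1$ raised to the respective $\F_q$-ranks.

\begin{proof}
Embed $\bG$ into a reductive group with connected center and the same derived group.
This changes neither the unipotent elements, nor the Green functions, nor the signs $\eps$ and $\eps_\Delta$.
The dual map is surjective and its kernel is a central torus, so $s$ has a lift that still satisfies $w_0(s)^q=s$, by Lang's theorem. Likewise, $v$ has a $w_0$-fixed lift.
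As characters restrict to characters, we may assume that the center of $\bG$ is connected.

The sets $\{\alpha:\alpha(v)=0\}$ and $\{\alpha:\alpha(v)\geq0\}$ are $w_0$-stable.
By duality, they yield an $F$-stable Levi subgroup $\bL$ of an $F$-stable parabolic subgroup of $\bG$.
The group $\bL$ has connected center, and $\eps_{\bL}=\eps_{\bG}$.
The centralizer $\bH$ of $s$ in $\bL^*$ has root system $\Psi$, and its maximal tori are parametrized by $C$.

Put $\Delta':=\Psi\setminus\Delta$. The adjoint group of $\bH$ is the product of two $F$-stable factors, with root systems $\Delta'$ and $\Delta$.
Let $\psi$ be the unipotent character that is the Steinberg character on the first factor and is trivial on the second one.
Applying \eqref{uniform} to both factors gives
$$\psi=\frac1{|C|}\sum_{w\in C}\eps_{\Delta'}(w)\,R_w^{\bH}(1).$$
Let $\chi$ be the irreducible character of $\bL^F$ associated with $\psi$, and put
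$$\chi':=\frac{\eps_{\bL}\eps_{\bH}}{|C|}\sum_{w\in C}\eps_{\Delta'}(w)\,R_w^{\bL}(s).$$
By \cite[Theorem 6.8]{DL}, the $R_w^{\bL}(s)$ have the same mutual scalar products as the $R_w^{\bH}(1)$.
Hence $\langle\chi',\chi'\rangle=1=\langle\chi,\chi'\rangle$, and so $\chi'=\chi$.

The $\F_q$-rank of $\bH$ is $\max_Cr$, and $r-r_\Delta-r_{\Delta'}$ is constant on $C$.
It follows that $\eps=\eps_{\bG}\eps_{\bH}\,\eps_{\Delta}\eps_{\Delta'}$ on $C$.
Therefore, the Harish-Chandra induction of $\chi$ to $G$, which is a character, equals
$$\frac1{|C|}\sum_{w\in C}\eps(w)\,\eps_\Delta(w)\,R_w(s).$$
Restricting it to the unipotent elements proves the first statement. The other two follow by taking $\Delta=\emptyset$.
\end{proof}

The weights in Section \ref{classicalsection} come from the following recursion, which is similar to the one that defines Witt coordinates.

\begin{lemma}\label{weights}
There are non-negative real numbers $t_1,t_2,\dots$ such that, for all $m\geq1$,
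$$\sum_{k\mid m,\ m/k\ \mathrm{odd}}2k\,t_k^m=1\quad\text{and}\quad\sum_{k\mid m,\ m/k\ \mathrm{even}}2k\,t_k^m\leq1.$$
\end{lemma}

\begin{proof}
We construct the $t_k$ by induction, with $2k\,t_k^k\leq1$.
If $m=kj$ with $j\geq2$, then $2k\,t_k^m\leq(2k)^{1-j}\leq2^{1-j}$.
Thus, the sum of $2k\,t_k^m$ over all the proper divisors $k$ of $m$ is less than $1$.
This gives the inequality, and it shows that the equation defines $t_m\geq0$ with $2m\,t_m^m\leq1$.
\end{proof}

\section{Proving the inequality over large fields}\label{largesection}

To obtain Theorem \ref{large}, it suffices to show that every $w\in\calW$ is isolated, because $1-\eps\geq0$.

For $y\in V$, put $\|y\|:=\max_{\alpha\in\Phi}|\alpha(y)|$. This seminorm is invariant under $w$.
Let $\lambda\in Y$ be the sum of the positive coroots, so that $2\leq|\alpha(\lambda)|\leq2h-2$ for all $\alpha\in\Phi$.
If $\bG$ is semisimple and simply connected, then $\bG^*$ is adjoint, and we replace $\lambda$ with $\lambda/2$, which lies in $Y$.
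Under either assumption of Theorem \ref{large},
$$1\leq|\alpha(\lambda)|<q-1\quad\text{for all }\alpha\in\Phi.$$

The determinant of $qw-1$ is prime to $p$, so there is $x\in Y\otimes\Z_{(p)}$ with $q\,w(x)=x+\lambda$.
Through an isomorphism $\Z_{(p)}/\Z\simeq\K^\times$, the vector $x$ defines $s\in\bT^*$ such that $w(s)^q=s$.
From $q\|x\|\leq\|x\|+\|\lambda\|$, we get $\|x\|<1$.
Then $q\,\alpha(w(x))=\alpha(x)+\alpha(\lambda)\neq0$ for every root $\alpha$.
Since $w$ permutes the roots, we deduce that $0<|\alpha(x)|<1$, and hence $\alpha(s)\neq1$, for all $\alpha\in\Phi$.
With $v=0$, this shows that $w$ is isolated, and Theorem \ref{large} is proved.

\section{Proving the inequality for the classical groups}\label{classicalsection}

In all the cases of Theorem \ref{classical}, we have $\bT^*=(\K^\times)^n$ and $V=\R^n$.

\subsection{The general linear groups}

Here $\calW=S_n$, and the roots are the $e_i-e_j$. Let $w\in S_n$.
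Along each cycle of $w$, of length $m$, give $s$ the successive coordinates $\theta,\theta^q,\dots,\theta^{q^{m-1}}$, where $\theta$ generates $\F_{q^m}^\times$.
Take $v$ constant on each cycle, with different values on different cycles.
Then $\Psi=\emptyset$. Thus every $w$ is isolated, and $1-\eps$ is effective.

\subsection{The symplectic and orthogonal groups}

Put $I:=\{\pm1,\dots,\pm n\}$. We index coordinates by $I$, with $s_{-i}=s_i^{-1}$, $v_{-i}=-v_i$ and $e_{-i}=-e_i$.
The roots of $\bG^*$ are the $e_i-e_j$ with $j\neq\pm i$, together with the $e_i$ if $G=\Sp_{2n}(q)$, and with the $2e_i$ if $G=\SO_{2n+1}(q)$.
We refer to these two groups as \emph{type $BC$}, and to $\SO_{2n}^{\pm}(q)$ as \emph{type $D$}.

A signed permutation is a permutation $w$ of $I$ that commutes with $i\mapsto-i$.
A \emph{cycle} of $w$ is a minimal non-empty subset of $I$ that is stable under both maps, and its \emph{length} is half its cardinality.
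It is \emph{negative} if it is a single orbit of $w$, and \emph{positive} otherwise. Then $r(w)$ is the number of positive cycles.
In type $BC$, the set $\calW$ consists of all the signed permutations.
For $\SO^+_{2n}(q)$ (respectively, $\SO^-_{2n}(q)$), it consists of those with an even (respectively, odd) number of negative cycles.
The conditions of admissibility read $s_{w(i)}=s_i^q$ and $v_{w(i)}=v_i$.

We call a cycle \emph{active} in the following cases:
\begin{itemize}
\item in type $BC$, if it is positive of even length or negative of odd length;
\item in type $D$, if its length is even.
\end{itemize}
For a union $B$ of cycles of $w$, we write $a_B(w)$ for the number of active cycles in $B$.
The greatest value of $r$ on $\calW$ is $n-1$ for $\SO_{2n}^-(q)$, and $n$ for the other groups.
In type $BC$, this gives $\eps(w)=(-1)^{n-r(w)}$.
In type $D$, it gives $\eps(w)=(-1)^{n-c}$, where $c$ is the total number of cycles. In both types, therefore,
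\begin{equation}\label{active}
\eps(w)=(-1)^{a_I(w)}.
\end{equation}

\subsubsection{Markings and their weights}

For $k\geq1$, choose $\zeta_k\in\K^\times$ of order $q^k+1$, and let $Z_k$ be its orbit under $x\mapsto x^q$.
The order of $q$ modulo $q^k+1$ is $2k$. Hence $|Z_k|=2k$, and $x^{q^k}=x^{-1}$ on $Z_k$.
The sets $Z_k$ are pairwise disjoint, and they contain neither $1$ nor $-1$.

A \emph{marking} of $w\in\calW$ consists of:
\begin{itemize}
\item a union $R$ of positive cycles of $w$ of even length;
\item a family $(s_i)_{i\in I\setminus R}$ in $\{1\}\cup Z_1\cup Z_2\cup\cdots$ such that $s_{-i}=s_i^{-1}$ and $s_{w(i)}=s_i^q$.
\end{itemize}
Its \emph{unmarked part} is $B:=\{i\in I\setminus R:\ s_i=1\}$.
A cycle of length $m$ carries exactly $2k$ such families with values in $Z_k$ when it is negative and $m/k$ is an odd integer, or when it is positive and $m/k$ is an even integer. Otherwise, it carries none.

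Next, we define non-negative numbers $\tau_k$ and $u_{2m}$.
In type $BC$, we put $\tau_1:=1$, and we set all the others to zero. In type $D$, with the numbers from Lemma \ref{weights}, we put
$$\tau_{2k-1}:=0,\qquad\tau_{2k}:=\sqrt{t_k}\qquad\text{and}\qquad u_{2m}:=2-\sum_{k\mid m,\ m/k\ \mathrm{even}}4k\,t_k^m.$$
In a marking, a cycle of length $m$ has weight $u_m$ if it lies in $R$, weight $\tau_k^m$ if its values lie in $Z_k$, and weight $1$ if it is unmarked.
The \emph{weight} of the marking is the product of the weights of the cycles.

\begin{claim}\label{expansion}
For every $w\in\calW$, the sum of $\mathrm{weight}\times(-1)^{a_B(w)}$ over all the markings of $w$ with $B\neq I$ equals $1-\eps(w)$.
\end{claim}

\begin{proof}
Consider one cycle, and add the weights of all the ways of marking it other than leaving it unmarked.
The total is $2$ if the cycle is active, and $0$ otherwise.
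In type $BC$, this is the above count for $k=1$.
In type $D$, a cycle of odd length only carries values in sets $Z_k$ with $k$ odd, so its total is $0$.
A negative cycle of length $2m$ has total $\sum_{m/k\ \mathrm{odd}}4k\,t_k^m=2$, and a positive one has total $2$ by the definition of $u_{2m}$.

Hence, the sum over all the markings is a product in which each active cycle contributes $-1+2$ and each other cycle contributes $1+0$. So it equals $1$.
By \eqref{active}, the marking with $B=I$ contributes $\eps(w)$.
\end{proof}

\subsubsection{Collecting the terms}

To a marking of $w$, we attach the triple $\bigl(R,\,w_{|R},\,(s_i)_{i\notin R}\bigr)$. This triple determines both the weight and the set $B$.
Fix such a triple, and denote by $C$ the set of all $w\in\calW$ for which it arises from a marking.

\begin{claim}\label{coset}
The function $w\mapsto(-1)^{a_B(w)}\,\one_C(w)$ is effective.
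\end{claim}

\begin{proof}
We extend $s$ to $R$ and define $v$.
Each cycle in $R$ is the union of two opposite orbits, of some length $m$.
Along one of them, give $s$ the values $\theta,\theta^q,\dots,\theta^{q^{m-1}}$, where $\theta$ generates $\F_{q^m}^\times$, and give $v$ a positive constant value.
Use different constants for different cycles, and put $v_i:=0$ outside of $R$.

The associated root system $\Psi$ is the union of two orthogonal parts.
The first one consists of the roots $e_i-e_j$ with $i,j\notin R\cup B$ and $s_i=s_j$.
The second one is the set $\Delta$ of all the roots that are supported in $B$.
Thus $W(\Psi)$ is the group of all the elements of $W$ that fix $R$ pointwise and preserve $s$.
It follows that $C$ is an admissible coset with root system $\Psi$, and $\Delta$ is stable under $C$.

If $\Delta\neq\emptyset$, then \eqref{active}, applied to the signed permutations of $B$, shows that $\eps_\Delta(w)=(-1)^{a_B(w)}$ on $C$.
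If $\Delta=\emptyset$, then either $B$ is empty, or we are in type $D$ and $B$ is a single cycle of length $1$. Both sides then equal $1$.
We conclude by Lemma \ref{keylemma}.
\end{proof}

Grouping the terms of Claim \ref{expansion} according to their triple, we write $1-\eps$ as a non-negative combination of the functions of Claim \ref{coset}.
This proves Theorem \ref{classical} for the symplectic and orthogonal groups.

\subsection{The unitary groups}

Now, let $G=\GU_n(q)$ with $q\geq3$. The roots are the $e_i-e_j$, and $\calW=\{-\sigma:\sigma\in S_n\}$, which we identify with $S_n$.
The conditions of admissibility read $s_{\sigma(i)}=s_i^{-q}$ and $v_{\sigma(i)}=-v_i$.
A cycle is called even or odd according to its length.
Then $r(\sigma)$ is the number of even cycles of $\sigma$, and $\eps=(-1)^{\lfloor n/2\rfloor}\sgn$.
We shall prove that both $1+\sgn$ and $1-\sgn$ are effective.

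\subsubsection{Patterns}

A \emph{pattern} $D$ consists of a subset $R$ of $\{1,\dots,n\}$, a permutation $\rho$ of $R$, and a partition of the complement of $R$ into possibly empty sets $N_{k,j}$, for $k$ odd and $j\in\Z/k\Z$, such that $n_k:=|N_{k,j}|$ does not depend on $j$.
We say that $\sigma$ \emph{fits} $D$ when it extends $\rho$ and maps each $N_{k,j}$ onto $N_{k,j+1}$. We put
$$f_D(\sigma):=\begin{cases}2^{\text{number of cycles of $\sigma$ outside of $R$}}&\text{if $\sigma$ fits $D$,}\\0&\text{otherwise.}\end{cases}$$
The pattern is \emph{good} when one can assign to each odd cycle of $\rho$ a divisor $k$ of its length such that $n_k$ is even, with different cycles receiving different integers.

\begin{claim}\label{unity}
The constant function $1$ is a non-negative combination of functions $f_D$ with $D$ good.
\end{claim}

\begin{proof}
For $m\geq1$, put $u_m:=1-\sum_{k\mid m,\ k\ \mathrm{odd}}2k\,t_k^m$.
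By Lemma \ref{weights}, we have $u_m=0$ if $m$ is odd, and $u_m\geq0$ if $m$ is even.
For each pattern $D$ in which all the cycles of $\rho$ are even, let $c_D$ be the product of $\prod_kt_k^{kn_k}$ and of the numbers $u_m$ over the cycles of $\rho$, where $m$ denotes the length.
These patterns are good.

To choose such a pattern that $\sigma$ fits, one treats each cycle of $\sigma$ separately.
A cycle of length $m$ is either put into $R$ (if $m$ is even), or spread over the sets $N_{k,j}$ for some odd divisor $k$ of $m$, which can be done in $k$ ways.
Therefore
$$\sum_Dc_Df_D(\sigma)=\prod_{\text{cycles}}\Bigl(u_m+\sum_{k\mid m,\ k\ \mathrm{odd}}2k\,t_k^m\Bigr)=1.\qedhere$$
\end{proof}

Let $D$ be a pattern. A \emph{splitting} of $D$ is a subset $A$ of the complement of $R$ such that $a_k:=|A\cap N_{k,j}|$ does not depend on $j$.
We denote by $C_A$ the set of all the permutations that fit $D$ and stabilize $A$.

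\begin{claim}\label{adm}
Let $D$ be a good pattern. Then every $C_A$ is an admissible coset.
Moreover, a permutation is isolated if it fits $D$ and all its cycles outside of $R$ are even.
\end{claim}

\begin{proof}
For $m$ odd, the $m$-th iterate of $x\mapsto x^{-q}$ has $q^m+1$ fixed points in $\K^\times$.
Thus, this map has $q+1$ orbits of length $1$. For odd $m\geq3$, it has at least
$$\frac1m\Bigl(q^m+1-\frac m3\,(q^{m/3}+1)\Bigr)$$
orbits of length $m$. As $q\geq3$, there are at least $m+2$ orbits of length $m$ for every odd $m$.
On the other hand, $\rho$ has at most $m$ cycles of length $m$, since $D$ is good.

So, we can assign pairwise distinct orbits as follows. Each odd cycle of $\rho$ receives one orbit of its own length, which gives the values of $s$ along it.
Each odd $k$ receives two orbits of length $k$, say those of $\xi_k$ and $\xi'_k$.
We let $s$ equal $\xi_k^{(-q)^j}$ on $N_{k,j}\cap A$ and $(\xi'_k)^{(-q)^j}$ on $N_{k,j}\setminus A$.
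We let $v$ vanish at all these indices.
Along an even cycle of $\rho$, of length $m$, we give $s$ the values $\theta^{(-q)^j}$, where $\theta$ generates $\F_{q^m}^\times$.
There, we give $v$ the values $(-1)^jc$, with a different constant $c>0$ for each such cycle.

Then $W(\Psi)$ is the product of the symmetric groups of the sets $N_{k,j}\cap A$ and $N_{k,j}\setminus A$, and $C_A$ is the corresponding admissible coset.
For the second statement, apply the same construction to all the cycles of the given permutation. Its odd cycles are those of $\rho$, so there are enough orbits.
\end{proof}

\subsubsection{Controlling the sign}

\begin{claim}\label{signs}
If $D$ is good, then $(1+\sgn)f_D$ and $(1-\sgn)f_D$ are effective.
\end{claim}

\begin{proof}
We use an induction on the number of indices outside of $R$.

Assume first that some $n_k$ is odd, and choose $i\in N_{k,0}$.
Sorting the permutations that fit $D$ according to their cycle through $i$, we get $f_D=2\sum f_{D'}$, where each $D'$ is obtained from $D$ by moving one such cycle into $R$.
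If this cycle is even, then $D'$ is clearly good.
If it is odd, then it uses an odd number of indices from each $N_{k,j}$, so the new value of $n_k$ is even.
As $k$ had not been assigned before, we can assign it to this cycle, and $D'$ is good again. The induction hypothesis applies.

Assume now that all the $n_k$ are even.
If $\sigma$ fits $D$, then every union of cycles of $\sigma$ outside of $R$ is a splitting. Hence $f_D=f_++f_-$, where
$$f_+:=\sum_{|A|\ \mathrm{even}}\one_{C_A}\qquad\text{and}\qquad f_-:=\sum_{|A|\ \mathrm{odd}}\one_{C_A},$$
the sums being over the splittings of $D$.
For $\sigma$ that fits $D$, the value of $f_0:=f_+-f_-$ at $\sigma$ is the product of $1+(-1)^{\text{length}}$ over the cycles outside of $R$.
By Claim \ref{adm}, the function $f_0$ is non-negative and supported on isolated elements.

Since $k$ is odd, the even cycles of $\sigma$ in $\bigcup_jN_{k,j}$ correspond to the even cycles of $\sigma^k$ in $N_{k,0}$.
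Writing $r(\rho)$ for the number of even cycles of $\rho$, we deduce that
$$\max_{C_A}r=r(\rho)+\sum_k\Bigl(\Bigl\lfloor\frac{a_k}2\Bigr\rfloor+\Bigl\lfloor\frac{n_k-a_k}2\Bigr\rfloor\Bigr)
\equiv r(\rho)+\sum_k\frac{n_k}2+|A|\pmod 2.$$
So, there is a sign $\eta$, depending only on $D$, such that $\eps_\Psi=\eta\,(-1)^{|A|}\sgn$ on $C_A$, where $\Psi$ is the root system of $C_A$.
By Lemma \ref{keylemma}, the four functions
$$f_-,\qquad\eta\sgn f_+,\qquad-\eta\sgn f_-\qquad\text{and}\qquad(1-\eta\sgn)f_0$$
are effective. Finally, as $f_D=2f_-+f_0=2f_+-f_0$, we have
\begin{align*}
(1+\eta\sgn)f_D&=2f_-+2\eta\sgn f_++(1-\eta\sgn)f_0,\\
(1-\eta\sgn)f_D&=2f_--2\eta\sgn f_-+(1-\eta\sgn)f_0,
\end{align*}
and both right-hand sides are effective.
\end{proof}

By Claims \ref{unity} and \ref{signs}, the function $1-\eps$ is effective. This finishes the proof of Theorem \ref{classical}.

\begin{Rem}
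The assumption $q\geq3$ is needed only in Claim \ref{adm}.
For $q=2$, the map $x\mapsto x^{-q}$ has just two orbits of length $3$, whereas our construction may require four.
\end{Rem}

\section{The case of equality in large characteristic}\label{equalitysection}

We now prove Theorem \ref{equality}. Let $S$ be intersecting, with $|S|\geq q^N/2$.
After a translation, we may assume that $1\in S$, and we have to show that $S$ generates a $p$-group.
The map from $G$ to the adjoint group has a central kernel of order prime to $p$, and the elements of $S$ are unipotent.
So it suffices to treat the case when $\bG$ is adjoint.

We view $\bG$ as a closed subgroup of $\SL(\mathfrak g)$, and its Lie algebra $\mathfrak g$ as a subspace of $\End(\mathfrak g)$. We put $d:=\dim\mathfrak g$.
In a basis of $\mathfrak g^F$, the elements of $G$ have their entries in $\F_q$.
Over $\K$, there are finitely many adjoint groups of rank $\ell$, and each one comes from a group scheme over $\Z$.
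Hence $\bG$ is defined by equations whose degree is bounded in terms of $\ell$.
Moreover, the following statements hold in characteristic $0$, and therefore for all large $p$ by the Lefschetz principle.
\begin{enumerate}[(i)]
\item If a linear subspace of $\mathfrak g$ consists of nilpotent elements and has dimension at least $N$, then it is the Lie algebra of a maximal unipotent subgroup of $\bG$. This is the theorem of Draisma, Kraft and Kuttler \cite{DKK}.
\item Let $\bU$ be a maximal unipotent subgroup, with Lie algebra $\mathfrak u$, and let $c\in\bG$ be unipotent.
Then $\log c\in\mathfrak g$. If $\tr(Z\log c)=0$ for all $Z\in\mathfrak u$, then $c\in\bU$.
(Indeed, $\log c$ is then a nilpotent element of the Borel subalgebra $\mathfrak u^\perp$.)
\end{enumerate}
We assume that $p>d$ and that $p$ is large enough for (i) and (ii) to hold.

For $A\subset\bG$, denote by $A^\circ$ the set of all $x\in\bG$ such that $a^{-1}x$ is unipotent for all $a\in A$. Put $X:=S^{\circ\circ}$.
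Then $S\subset X$. As $S\subset S^\circ$, we also have $X\subset S^\circ$, and hence $x^{-1}y$ is unipotent for all $x,y$ in $X$.

The closed set $X$ is defined in $\bG$ by equations of degree at most $d$.
By B\'ezout's inequality, the sum of the degrees of its components is bounded in terms of $\ell$.
So, it has at most $\kappa\,q^{\dim X}$ rational points, where $\kappa$ depends only on $\ell$.
For $p>2\kappa$, this forces $\dim X\geq N$.
Choose a smooth point $a$ of $X$ on a component of greatest dimension.
Put $X':=a^{-1}X$, and denote by $\mathfrak u$ the tangent space of $X'$ at $1$.

Each non-leading coefficient of the characteristic polynomial of $x-1$ is a homogeneous polynomial in $x-1$ that vanishes on $X'$.
Hence it vanishes on the tangent cone of $X'$ at $1$, which is $\mathfrak u$.
Thus $\mathfrak u$ consists of nilpotent elements, and by (i) it is the Lie algebra of a maximal unipotent subgroup $\bU$.

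Let $c\in X'$. For $1\leq j\leq d$, the function $x\mapsto\tr\bigl((c^{-1}x)^j\bigr)$ is constant on $X'$.
Differentiating at $1$ gives $j\tr(c^{-j}Z)=0$ for all $Z\in\mathfrak u$.
The matrices $c^{-1},\dots,c^{-d}$ span the algebra $\K[c]$, which contains $\log c$. As $p>d$, we get $c\in\bU$ from (ii).

We have shown that $S\subset a\bU$. Since $1\in S$, it follows that $S\subset\bU$.
Therefore $S$ generates a $p$-subgroup of $G$, and Theorem \ref{equality} is proved.

\end{document}
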